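\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\etal}{\emph{et al.}}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Linear-Volume Drawings of All Sparse Graphs\\ via Weighted Random Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Graphs of bounded queue-number, planar graphs among them, have crossing-free straight-line drawings in three-dimensional grids of linear volume. Many sparse graph families, however, have unbounded queue-number. For fixed $d$, we prove that every $n$-vertex $d$-degenerate graph, whatever its maximum degree, has such a drawing in a cube of side \Oh{n^{1/3}}. The best earlier volume bound was \Oh{n\log n}. It follows that a subgraph-closed family can be drawn in linear volume if and only if its graphs have linearly many edges. In particular, linear volume suffices for graphs with constant layered separators and for graphs of bounded stack-number. The proof rests on a weighted random greedy placement in which no edge may span a plane rich in grid points with a vertex of very large degree.
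\end{abstract}

\section{Introduction}

A \emph{3D grid drawing} of a graph maps its vertices to distinct points of $\mathbb{Z}^3$ and its edges to straight-line segments, so that no edge contains a vertex other than its ends and two edges meet only at a common end. Its \emph{volume} is the number of grid points in the smallest axis-parallel box containing it. Every $n$-vertex graph has a drawing of volume \Oh{n^3}~\cite{CELR}, and \Oh{n^2} suffices if the chromatic number is bounded~\cite{PTT}. A graph with $m$ edges needs volume at least $(n+m)/8$~\cite{BCMW}. The central question in the area is which graphs can be drawn in linear volume. Pach, Thiele and T\'oth~\cite{PTT} raised it for graphs of bounded degree, and Felsner, Liotta and Wismath~\cite{FLW} for planar graphs.

This question has been a main reason for studying linear layouts, since a family fits in $\Oh{1}\times\Oh{1}\times\Oh{n}$ boxes exactly when it has bounded queue-number~\cite{DMW}. Dujmovi\'c~\cite{D} used layered separators to obtain queue-number \Oh{\log n} and volume \Oh{n\log n}. Dujmovi\'c and Frati~\cite{DF} derived logarithmic stack and queue layouts from one construction based on these separators. Later, Dujmovi\'c \etal~\cite{DJMMUW} proved that planar graphs, proper minor-closed families and $k$-planar graphs have bounded queue-number, and hence drawings of linear volume. This route cannot cover all sparse graphs, as their queue-number is unbounded~\cite{W}.

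Here we show that sparsity alone is enough. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. For fixed $d$, Dujmovi\'c and Wood~\cite{DW} drew these graphs in volume \Oh{n^{3/2}}. Balogh and White~\cite{BW}, whose work is the closest to ours, used random embeddings to draw them in a cube of volume \Oh{n\log n}. Our main result is the following.

\begin{theorem}\label{th:main}
For every $d$ there is a constant $c$ such that every $n$-vertex $d$-degenerate graph has a 3D grid drawing in $\{1,\dots,M\}^3$ with $M\le cn^{1/3}$. Moreover, no two edges without a common end are coplanar.
\end{theorem}

The dependence on $n$ is optimal. The dependence of $c$ on $d$ is poor, and we have not tried to improve it. By the lower bound of~\cite{BCMW}, Theorem~\ref{th:main} settles the linear-volume question for every family closed under subgraphs.

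\begin{corollary}
A family of graphs closed under taking subgraphs has 3D grid drawings of volume \Oh{n} if and only if its $n$-vertex members have \Oh{n} edges.
\end{corollary}

Next consider the families of~\cite{DF}. A \emph{layering} partitions the vertices into sets $V_0,V_1,\dots$ so that each edge lies within one set or joins two consecutive sets. A graph has \emph{layered $\ell$-separators} if, for some layering, every subgraph can be split into components of at most half its order by deleting at most $\ell$ vertices from each layer. If every subgraph of a graph has a balanced separator of size $k$, then the graph has treewidth \Oh{k}~\cite{DN}. Thus any two consecutive layers induce a graph of treewidth \Oh{\ell}, and the whole graph is \Oh{\ell}-degenerate. A graph of stack-number $\ell$ is a union of $\ell$ outerplanar graphs, so it is also \Oh{\ell}-degenerate. For both families the best earlier bound was \Oh{n\log n}.

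\begin{corollary}
For fixed $\ell$, every $n$-vertex graph with layered $\ell$-separators, or with stack-number at most $\ell$, has a 3D grid drawing of volume \Oh{n}.
\end{corollary}

Theorem~\ref{th:main} also recovers the linear-volume results of~\cite{DJMMUW} without structure theory, and replaces their boxes of length $\Theta(n)$ by cubes. To our knowledge, a cube of side \Oh{n^{1/3}} is new even for planar graphs.

The logarithm in~\cite{BW} reflects the fact that four random points of a cube with $N$ grid points are coplanar with probability $\Theta((\log N)/N)$. We place the vertices one at a time and raise the weight of each unblocked segment to offset the risk it has survived. Gaining a logarithm through a random greedy process goes back to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. The reweighting is borrowed from Johansson~\cite{J}, in a sequential form similar to that of Martinsson~\cite{M}. Counting conflicts plane by plane follows~\cite{BW,DMS}.

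Large degrees require a further idea. If all segments were treated alike, only $N^{1-\Omega(1)}$ would survive at each point, too few for a vertex of degree close to $n$. We therefore forbid edges to span, with a vertex of very large degree $\Delta$, a plane containing more than $N/\Delta$ grid points. The total risk to a segment at that vertex is then proportional to $\log(N/\Delta)$ instead of $\log N$. Such small risks are not concentrated, so we control them on average, through their first and second moments.

\section{Proof of Theorem~\ref{th:main}}

Fix $d\ge1$ and put $D=4d+1$, $\gamma=1/1000$ and $\eta=\gamma/(3D)$. Let $\varepsilon>0$ be small in terms of $d$. Let $G$ be a $d$-degenerate graph with $n$ vertices. By adding isolated vertices, we may assume that $n$ is large in terms of $d$ and $\varepsilon$. Let $M$ be the least integer with $N:=M^3\ge(4d+2)n/\varepsilon$. We draw $G$ in $\Omega=\{1,\dots,M\}^3$, whose elements are the \emph{grid points}. The letter $C$ denotes constants that depend on $d$ only, and in particular not on $\varepsilon$.

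\smallskip
{\bf Vertex ordering.} Let $\Delta_1\ge\dots\ge\Delta_n$ be the degrees of $G$. We name the vertices $n,n-1,\dots,1$ while deleting them. When $v$ vertices remain, at least $\lceil v/2\rceil$ of them have at most $4d$ remaining neighbours. Among these, give the name $v$ to one of smallest degree in $G$. This degree is at most $\Delta_{\lceil v/2\rceil}$. Then add the path $1,2,\dots,n$ to $G$.

Let $B(v)$ be the set of neighbours of $v$ smaller than $v$, and define the \emph{mass} of $v$ as $\mu_v=(\Delta_{\lceil v/2\rceil}+2)/N$. We have
\[
|B(v)|\le D,\qquad \deg v\le\mu_vN,\qquad \mu_1\ge\dots\ge\mu_n,\qquad \sum_v\mu_v\le\varepsilon,
\]
and hence $\mu_v\le\varepsilon/v$.

\smallskip
{\bf Lines and planes in the grid.} We work in projective space, so two lines are coplanar exactly when they meet. A \emph{segment} is an ordered pair $s=(y,x)$ of distinct grid points. It has \emph{tail} $y$, \emph{head} $x$ and line $\bar s$. If $e$ is a primitive integer vector parallel to $x-y$, let
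\[
\lambda(x,y)=M/\|e\|_\infty\ge1,\qquad \kappa(x,y)=\lambda(x,y)^{3/2}.
\]
Set $\kappa(y,y)=0$. The line $\bar s$ contains at most $\lambda(x,y)+1$ grid points.

A \emph{grid plane} is a plane $\Pi$ spanned by three grid points. Let $g(\Pi)\le M^2$ be its number of grid points. Its \emph{size} $\sigma(\Pi)$ is the maximum of $g(\Pi)$ and all the numbers $\lambda(x,y)^{5/4}$ with $x,y$ distinct grid points of $\Pi$. Thus a line in $\Pi$ contains at most $2\sigma(\Pi)^{4/5}$ grid points.

A segment $(y,x)$ and its line are \emph{good} if $\lambda(x,y)\le K$ and every grid plane containing the line has size at most $K\sqrt N$. The constant $K=K(d)\ge1$ is fixed in the next lemma.

\begin{lemma}\label{le:planes}
For a suitable $K$, the following hold for every $y\in\Omega$.
\begin{itemize}
\item[(a)] At most $CNt^{-4/3}$ grid points $x$ have $\kappa(x,y)\ge t$. The sum of $\kappa(x,y)$ is at most $CN$ over $x\in\Omega$, and at most $CN^{11/12}$ over the grid points $x$ of any plane.
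\item[(b)] For all but $N/(100D)$ grid points $x$, the pair $(y,x)$ is a good segment.
\item[(c)] For $y'\in\Omega\setminus\{y\}$ and $1\le t\le K\sqrt N$, at most $C\kappa(y,y')N/t^2$ grid planes through $y$ and $y'$ have size at least $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) There are \Oh{h^2} primitive vectors $e$ with $\|e\|_\infty=h$, and each gives at most $M/h$ points $x$. So \Oh{N/t^2} points have $\lambda(x,y)\ge t$, which proves the first claim. Hence the values $\kappa(x,y)\ge t$ sum to at most $CNt^{-1/3}$. Take $t=1$ for the second claim and $t=N^{1/4}$ for the third.

(b) Let $\nu$ be a primitive integer normal of a grid plane $\Pi$. A triangulation of the grid points of $\Pi$ has at least $g(\Pi)/3$ triangles, each of area at least $\|\nu\|_2/2$. Therefore $g(\Pi)=\Oh{M^2/\|\nu\|_2}$. Since $\lambda^{5/4}\le\sqrt N$, a plane of size greater than $K\sqrt N$ has $g(\Pi)>K\sqrt N$, and so $\|\nu\|_2=\Oh{\sqrt M/K}$. Summing over these $\nu$, such planes through $y$ contain \Oh{N/K^2} grid points in total. Another \Oh{N/K^2} points have $\lambda(x,y)>K$. The implicit constants are absolute, so a large $K$ works.

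(c) Let $e$ be a primitive vector parallel to $y-y'$, and write $\lambda=\lambda(y,y')$. The normals of the planes with $g(\Pi)\ge t$ are pairwise non-parallel vectors of length \Oh{M^2/t} in the lattice $\mathbb{Z}^3\cap e^\perp$, which has determinant $\|e\|_2$. Choose them in a half-plane and sort them by angle. Consecutive ones form, with the origin, non-overlapping triangles of area at least $\|e\|_2/2$. So there are at most $1+C\lambda N/t^2$ of them, and $1\le K^2N/t^2$.

Every other plane to be counted is parallel to a non-zero integer vector $e'$ with $\|e'\|_\infty\le Mt^{-4/5}$. If $\lambda<t^{4/5}$, then $e'$ is not parallel to $e$, so it determines the plane. This gives at most $CNt^{-12/5}$ planes. If $\lambda\ge t^{4/5}$, the number of all grid planes through $y$ and $y'$ is at most the number of lines parallel to $e$ that meet $\Omega$. This is at most $3\|e\|_\infty M^2=3N/\lambda\le3\lambda^{3/2}N/t^2$.
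\end{proof}

Summing (c) over dyadic ranges gives the following, for $1\le t_1\le t_2\le K\sqrt N$ and each of the finitely many exponents $p$ used below:
\begin{equation}\label{eq:sum}
\sum_{\substack{\Pi\ni y,y'\\ t_1\le\sigma(\Pi)\le t_2}}\sigma(\Pi)^p\le C\kappa(y,y')N\cdot
\begin{cases}t_1^{p-2}&\text{if }p<2,\\ \ln(2t_2)&\text{if }p=2,\\ t_2^{p-2}&\text{if }p>2.\end{cases}
\end{equation}

A rational projective point $o$ has coprime homogeneous coordinates $(q,\omega)\in\mathbb{Z}\times\mathbb{Z}^3$, where $o=\omega/q$ if $q\neq0$. Its \emph{height} is $T(o)=\max\{|q|,\|\omega\|_\infty/M\}$.

\begin{lemma}\label{le:points}
The following hold.
\begin{itemize}
\item[(a)] For every $t>0$, a good line has at most $Ct^2$ rational points of height at most $t$. In particular, all its rational points have height at least $1/C$.
\item[(b)] Two distinct good lines in a plane $\Pi$ meet at a point of height at most $6\sigma(\Pi)$.
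\item[(c)] The grid points on good lines through a rational point $o$ can be split into at most $CT(o)$ classes so that $\lambda(y,y')\ge T(o)/4$ for distinct $y,y'$ in one class.
\item[(d)] Given two skew good lines, at most $CN^{4/5}$ grid points lie on good lines that meet both.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $o$ and the grid point $y$ lie on a good line with primitive direction $e$, so that $M/K\le\|e\|_\infty\le M$. Then $\omega=qy+pe$ for an integer $p$ coprime to $q$. Consequently $T(o)\le|p|+|q|$ and $\max\{|p|,|q|\}\le2KT(o)$. This proves (a).

(b) Choose grid points $y,y+e$ on the first line and $y',y'+e'$ on the second, with $e,e'$ primitive. Take determinants in a basis of the lattice $\mathbb{Z}^3\cap(\Pi-y)$. The common point has $(p:q)=(\det(y'-y,e'):\det(e,e'))$. By Pick's theorem, a triangle of grid points in $\Pi$ has determinant at most $2g(\Pi)$ in absolute value. The first determinant is of this kind, and the second equals $\det(e,y'+e'-y)-\det(e,y'-y)$. So $|p|+|q|\le6g(\Pi)$.

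(c) Fix $(q,\omega)$. Choose one vector $e$ for each point $y$, and classify $y$ by the value of $p$. If $y\ne y'$ are in one class, then $q(y-y')=p(e'-e)$. If $pq=0$, then $T(o)\le1$ and the claim is trivial. Otherwise $y-y'=pz$ and $e'-e=qz$ for an integer vector $z$. Hence $\lambda(y,y')\ge\max\{|p|,|q|\}/2\ge T(o)/4$.

(d) By (a), at most $CN^{4/5}$ good lines meet both given lines at points of height at most $N^{1/5}$, and each has at most $K+1$ grid points. By (b), any other good line meeting both spans a plane of size at least $N^{1/5}/6$ with one of them. By~\eqref{eq:sum}, these planes contain at most $CN^{4/5}$ grid points.
\end{proof}

{\bf Tail bounds.} We use two inequalities of Freedman. Let $\xi_1,\xi_2,\dots$ be non-negative adapted random variables, and let $\bar\xi_v$ be the expectation of $\xi_v$ given the past.
\begin{itemize}
\item[(F1)] If $\xi_v\le b$ for all $v$ and $x\ge a>0$, then $\Pr[\sum\xi_v\ge x\text{ and }\sum\bar\xi_v\le a]\le(3a/x)^{x/b}$~\cite{F73}. For $x=9a+bt$, this is at most $\exp(-t)$.
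\item[(F2)] Suppose a martingale has increments bounded by $b$ in absolute value, and conditional variances summing to at most $V$. Then it ends at distance at least $x$ from its start with probability at most $2\exp(-x^2/(2V+2bx))$~\cite{F75}.
\end{itemize}
For unbounded $\xi_v$ and a given $a>0$, call $v$ \emph{exceptional} if $\xi_v>aN^{\gamma/2}$. Applying (F1) to the indicators of these events with $x=40/\gamma$, and then to the non-exceptional terms, gives the following.
\begin{itemize}
\item[(F3)] With probability at least $1-N^{-10}$: if $\sum\bar\xi_v\le a$, then at most $C$ indices are exceptional and the other terms sum to at most $aN^\gamma$.
\end{itemize}

{\bf Drawing construction.} We choose positions $\varphi(1),\varphi(2),\dots$ in order. At \emph{step} $v$ we choose $\varphi(v)$ and draw the segments $(y,\varphi(v))$ for $y\in Y_v:=\varphi(B(v))$. A segment $s'$ \emph{blocks} a segment $s$ if the line of $s'$ contains a point of $\bar s$ other than the tail of $s$. Let $r=\lfloor N^{1/10}\rfloor$, and let $C_0$ be a large absolute constant.

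\emph{Phase 1.} For $v\le r$, choose $\varphi(v)$ uniformly among the grid points $x$ that lie in the affine hull of no three or fewer earlier positions and satisfy
\[
\sum_{u<v}\mu_u\kappa(x,\varphi(u))\le C_0\varepsilon,\qquad \kappa(x,\varphi(u))\le C_0v^{3/4}\ \text{ for all }u<v.
\]
The first requirement excludes $\Oh{r^3M^2}=o(N)$ points. By Lemma~\ref{le:planes}(a), each of the other two excludes at most $N/100$. For the same reason, the set
\[
\Omega_0=\Big\{x\in\Omega:\sum_{u\le r}\mu_u\kappa(x,\varphi(u))\le C_0\varepsilon\Big\}
\]
has at least $0.99N$ elements.

A segment $s$ is \emph{admissible} if it is good, no edge drawn in Phase~1 blocks it, and for each $u\le r$ with $\varphi(u)\notin\bar s$ the plane through $\bar s$ and $\varphi(u)$ has size at most $1/\mu_u$. Put $m(\varphi(u))=\min\{1/\mu_u,N^{1/10}\}$ for $u\le r$, and $m(y)=N^{1/10}$ for all other grid points $y$. Note that $m(\varphi(u))\le1/\mu_u$ will hold for every vertex $u$.

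\emph{Phase 2.} Admissible segments start \emph{active}, with \emph{weight} $1$. All other segments have weight $0$, as do the pairs $(y,y)$. Let $w_v(s)$ be the weight of $s$ at the start of step $v$, and let $W_v(Y,x)=\prod_{y\in Y}w_v(y,x)$.

A point $x\in\Omega_0$ is \emph{available} at step $v$ if $(y,x)$ is active for all $y\in Y_v$ and
\begin{equation}\label{eq:far}
\min\{\mu_u,\mu_r\}\,\kappa(x,\varphi(u))\le N^{-1/80}\quad\text{for all }u<v.
\end{equation}
If the values $W_v(Y_v,x)$ of the available points sum to less than $N/2$, the construction \emph{aborts}. Otherwise it sets $\varphi(v)=x$ with probability $p_v(x)$, which is proportional to $W_v(Y_v,x)$ on the available points and zero elsewhere.

A \emph{flat} of $s$ is a point of $\bar s$ or a plane containing $\bar s$. An edge is \emph{incident} to a flat if its line passes through that point or lies in that plane. For $s$ active at the start of step $v$, let $h_v(s)$ be the conditional probability that an edge drawn at step $v$ blocks $s$. Define $h_v(s,F)$ likewise, counting only edges incident to the flat $F$. Both are $0$ if $s$ is not active. The \emph{risks} $\Lambda(s)$ and $\Lambda(s,F)$ are the sums of these quantities over the steps performed so far.

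After each step, an active segment $s=(y,x)$ that has been blocked \emph{dies} and gets weight $0$. An active segment that has not been blocked gets weight $\exp\Lambda(s)$, and it \emph{freezes} if
\[
\Lambda(s)>\eta\ln m(y)\qquad\text{or}\qquad\Lambda(s,F)>1\ \text{ for some flat }F.
\]
Dead and frozen segments are no longer active, and their weights never change again. This ends the description of the construction.

Every placed vertex lies on a drawn edge, so the line of an active segment contains no placed vertex except possibly at its tail. Thus, for given $u<v$ and active $s$, the points $x'$ such that $(\varphi(u),x')$ blocks $s$ lie in one plane. Induction on the steps now gives
\begin{equation}\label{eq:crude}
\begin{gathered}
\exp\Lambda(y,x)\le2m(y)^\eta,\qquad \Lambda(s,F)\le2,\\
p_v(x)\le2W_v(Y_v,x)/N\le N^{\gamma-1},\qquad h_v(s)\le DN^{\gamma-1/3}.
\end{gathered}
\end{equation}
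In Phase~1 too, each point is chosen with probability at most $N^{\gamma-1}$.

At all times the positions are distinct, no vertex lies on the line of a non-incident edge, and edges without a common end are skew. This is clear in Phase~1. In Phase~2 the new edges were active, so the new vertex lies on no earlier line, and a new line contains no earlier vertex other than its tail. An earlier line can meet a new line only at that tail, which is then a common end. Theorem~\ref{th:main} therefore reduces to the next lemma.

\begin{lemma}\label{le:main}
With positive probability, the construction does not abort.
\end{lemma}

We first prove three auxiliary lemmas. In them, sums over vertices range over those placed when the construction ends.

\smallskip
{\bf Joint risks.} Let $J(s,s')$ be the sum, over the steps at whose start both $s$ and $s'$ are active, of the conditional probability that both are blocked in that step.

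\begin{lemma}\label{le:joint}
With probability $1-o(1)$, the following hold.
\begin{itemize}
\item[(a)] On every line, all but $C$ vertices have total mass at most $N^{-1/2}$.
\item[(b)] In every grid plane $\Pi$, all but $C$ vertices have total mass at most $N^{2\gamma-1}\sigma(\Pi)$.
\item[(c)] $J(s,s')\le C$ for all good segments $s,s'$ with distinct lines.
\end{itemize}
\end{lemma}

\begin{proof}
There are at most $N^4$ lines, planes or pairs to consider in each part, so (F3) allows a union bound. For (a) and (b), let $\xi_u=\mu_u$ if $\varphi(u)$ is in the given line or plane, and $\xi_u=0$ otherwise. Apply (F3) with $a=N^{\gamma-1}M$ or $a=N^{\gamma-1}\sigma(\Pi)$, respectively.

For (c), a choice $\varphi(v)=x$ blocks both segments if $(\varphi(u),x)$ blocks $s$ and $(\varphi(z),x)$ blocks $s'$, for some $u,z\in B(v)$. At most $2K+2$ grid points lie on $\bar s$ or $\bar s'$. Each is a flat of $s$ or $s'$, so by~\eqref{eq:crude} these choices of $x$ contribute at most $C$ to $J(s,s')$. From now on $x\notin\bar s\cup\bar s'$, which forces $\varphi(u)\notin\bar s$ and $\varphi(z)\notin\bar s'$. All edges with tail $\varphi(u)$ that block $s$ lie in one plane through $\bar s$. Hence \emph{any single vertex $u$ contributes at most $2$}, and likewise any single $z$.

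\emph{One blocking edge.} Suppose $u=z$. If $\bar s$ and $\bar s'$ meet, then the edge is incident to their common point or their common plane, and the contribution is at most $4$.

If they are skew, let $\xi_u=\mu_u$ when $\varphi(u)$ lies on a good line meeting both, and $\xi_u=0$ otherwise. By Lemma~\ref{le:points}(d), we can apply (F3) with $a=CN^{\gamma-1/5}$. A vertex $u$ determines the line of the edge, leaving at most $K$ choices for $x$ and $\mu_uN$ choices for $v$. So the non-exceptional vertices contribute at most $CN^{3\gamma-1/5}=o(1)$. The exceptional ones contribute at most $C$.

\emph{Two blocking edges.} By symmetry, suppose $u<z$. Let $P_u$ be the set of grid points off $\bar s$ in the plane through $\bar s$ and $\varphi(u)$, with $P_u=\emptyset$ if $\varphi(u)\in\bar s$. Define $P'_z$ likewise for $s'$. Then $x\in P_u\cap P'_z$.

By~\eqref{eq:sum}, the conditional expectation of $|P_u|$ is at most $CN^\gamma\ln N$. Apply (F3) to $\xi_u=\mu_u|P_u|$ with $a=N^{2\gamma}$. The non-exceptional terms sum to at most $N^{3\gamma}$. Now put
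\[
\zeta_z=\frac1N\sum_{v:\,z\in B(v)}\ \sum_{\substack{u\in B(v),\ u<z\\ u\text{ non-exceptional}}}|P_u\cap P'_z|.
\]
This is determined at step $z$. A given point lies in $P'_z$ only if $\varphi(z)$ lies in a given plane, which has probability at most $N^{\gamma-1/3}$. Hence $\sum\bar\zeta_z\le DN^{4\gamma-1/3}$, and (F3) applies with $a=N^{-1/4}$. The exceptional $u$ and $z$ contribute at most $C$. The rest contribute at most $N^{2\gamma-1/4}=o(1)$.
\end{proof}

{\bf Sums of weights.} Fix the outcome of Phase~1. A \emph{test} consists of:
\begin{itemize}
\item $j\le3$ sets $U_1,\dots,U_j$ of at most $D$ grid points each, and steps $t_1,\dots,t_j>r$;
\item a function $f:\Omega^j\to[0,\infty)$;
\item at most two \emph{marked} planes for each tuple $\mathbf x=(x_1,\dots,x_j)$.
\end{itemize}
Let $\theta$ be the maximum, over $i$ and over planes $\Pi$, of the sum of $f(\mathbf x)$ over the tuples with $x_i\in\Pi$ for which $\Pi$ is not marked.

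A point $y$ is \emph{repeated} in $\mathbf x$ if, for some $i\ne i'$, we have $y\in U_i\cap U_{i'}$ and $y,x_i,x_{i'}$ are collinear. Let $R(\mathbf x)$ be the largest value of $m(y)^\gamma$ over repeated points $y$, or $1$ if there are none.

\begin{lemma}\label{le:test}
For each test, the following hold with probability at least $1-2\exp(-\ln^2N)$, provided that the construction reaches the start of steps $t_1,\dots,t_j$ and that the conclusion of Lemma~\ref{le:joint}(c) holds.
\begin{itemize}
\item[(a)] $\sum_{\mathbf x}f(\mathbf x)\prod_iW_{t_i}(U_i,x_i)\le C\sum_{\mathbf x}f(\mathbf x)R(\mathbf x)+N^{4\gamma}\theta$.
\item[(b)] Suppose that $j=1$, no plane is marked, and $f$ is the indicator of a set $X$ such that all pairs in $U_1\times X$ are admissible. Then $\sum_{x\in X}W_{t_1}(U_1,x)\ge|X|-o(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
A tuple $\mathbf x$ has at most $3D$ segments $(y,x_i)$ with $y\in U_i$. Omit the tuples that have an inadmissible one. Also set aside the tuples in which two segments with different tails have the same line. In such a tuple, some $x_i$ lies on one of $C$ fixed lines, and each line lies in a plane that is marked for no tuple. So these tuples have total $f$-value at most $C\theta$, and by~\eqref{eq:crude} they contribute at most $N^\gamma\theta$ to (a).

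In each remaining tuple, \emph{keep} one segment from each line. The dropped segments have repeated tails, so by~\eqref{eq:crude} their weights have product at most $CR(\mathbf x)$.

\emph{A martingale for each tuple.} Let $E_v$ be the event that an edge drawn at step $v$ blocks an active kept segment $(y,x_i)$ with $v<t_i$. Here we disregard a blocking if the edge and the segment lie in a common marked plane. Let $q_v$ be the conditional probability of $E_v$. Then
\[
Z_v(\mathbf x)=\prod_{r<u<v}\frac{1-\mathbf 1_{E_u}}{1-q_u}
\]
is a martingale, which we hold constant after an abort. Let $Z(\mathbf x)$ be its final value. By~\eqref{eq:crude}, we have $\sum q_v\le\ln N$, $\sum q_v^2=o(1)$ and $R(\mathbf x)Z_v(\mathbf x)\le CN^{\gamma/5}$.

Let $H$ be the sum of $h_v(y,x_i)$ over the kept segments and the steps $v<t_i$. Then
\[
H-C\le\sum_vq_v\le H.
\]
The right inequality is the union bound. The left one follows from inclusion--exclusion: each pair of kept segments costs its joint risk, at most $C$, and each marked plane containing a kept segment costs at most $2$. If the product of the kept weights is non-zero, then it equals $\exp H$ and no $E_v$ has occurred. Hence $\prod_iW_{t_i}(U_i,x_i)\le CR(\mathbf x)Z(\mathbf x)$.

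In the setting of (b), nothing is dropped or disregarded. If no $E_v$ has occurred, then no segment of the tuple has died, so $W_{t_1}(U_1,x)\ge(1-o(1))Z(x)$.

\emph{Concentration.} The martingale $\sum_{\mathbf x}fRZ_v$ has increments $\bar\xi_v-\xi_v$, where
\[
\xi_v=\sum_{\mathbf x}fRZ_v\mathbf 1_{E_v}/(1-q_v).
\]
For a new edge and a tail $y$, the heads of the blocked segments with tail $y$ lie in a plane containing $y$ and that edge. The blocking is disregarded for the tuples in which this plane is marked. Therefore $0\le\xi_v\le b:=N^\gamma\theta$. Also $\sum\bar\xi_v\le N^\gamma\sum f$, so the conditional variances sum to at most $bN^\gamma\sum f$. By (F2), with the stated probability,
\[
\Big|\sum fRZ-\sum fR\Big|\le CN^\gamma\ln^2N\Big(\theta+\sqrt{\theta{\textstyle\sum f}}\Big)\le N^{-\gamma}\sum f+N^{7\gamma/2}\theta.
\]
This gives (a). It also gives (b), where $R=1$ and $\theta\le M^2$.
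\end{proof}

Each test used below is determined by Phase~1 and by at most $C$ grid points and vertices. There are at most $N^C$ such tests, so with probability $1-o(1)$ the conclusions hold for all of them. In particular, we may apply them with parameters that are positions chosen in Phase~2.

We record two instances, valid for every set $Y$ of at most $D$ grid points. Taking $f(x)=\kappa(x,y)$ and using Lemma~\ref{le:planes}(a) gives
\begin{equation}\label{eq:kappa}
\sum_xW_v(Y,x)\kappa(x,y)\le CN.
\end{equation}
Taking for $f$ the indicator of a grid plane $\Pi$, and marking $\Pi$, we have $\theta\le2\sigma(\Pi)^{4/5}$. Hence
\begin{equation}\label{eq:plane}
\sum_{x\in\Pi}W_v(Y,x)\le C\big(\sigma(\Pi)+N^{20\gamma}\big).
\end{equation}

{\bf Loads.} Let $\tau_u=\min\{1/\mu_u,K\sqrt N\}$. The two \emph{loads} of a grid point $y$ are
\[
L(y)=\sum_u\mu_u\kappa(y,\varphi(u)),\qquad L'(y)=\frac1N\sum_{u<u'}\mu_u\mu_{u'}\sigma(\Pi)^3.
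\]
The second sum is over the pairs for which $y,\varphi(u),\varphi(u')$ span a plane $\Pi$ of size at most $\tau_u$.

\begin{lemma}\label{le:load}
With probability at least $0.9$, every placed vertex $v$ satisfies $L(\varphi(v))\le C\varepsilon$ and $L'(\varphi(v))\le C\varepsilon$.
\end{lemma}

\begin{proof}
\emph{The load $L$.} First consider the terms with $u\le r$. If $v>r$, they sum to at most $C_0\varepsilon$, since $\varphi(v)\in\Omega_0$. If $v\le r$, those with $u<v$ sum to at most $C_0\varepsilon$. Each term with $v<u\le r$ is at most $(\varepsilon/u)C_0u^{3/4}\le C_0\varepsilon v^{-1/4}$, and has conditional expectation at most $C\mu_u$. By (F1), these terms sum to at most $C\varepsilon$, except with probability $\exp(-10v^{1/4})$. These probabilities sum over $v$ to less than $0.01$.

For $u>r$, condition~\eqref{eq:far} gives
\begin{equation}\label{eq:small}
\mu_u\kappa(\varphi(v),\varphi(u))\le N^{-1/80},
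\end{equation}
whichever of $u,v$ comes first. For each grid point $y$, apply (F1) to the variables $\min\{\mu_u\kappa(y,\varphi(u)),N^{-1/80}\}$. Their conditional expectations are at most $C\mu_u$, by~\eqref{eq:crude} and~\eqref{eq:kappa}. With probability $1-o(1)$, their sum is at most $C\varepsilon$ for all $y$. By~\eqref{eq:small}, the truncation has no effect when $y=\varphi(v)$.

\emph{The load $L'$.} The pairs with $u'\le r$ contribute at most $r^2K/\sqrt N=o(1)$. For $u'>r$, let $\xi_{u'}$ be the contribution to $L'(y)$ of the pairs whose later vertex is $u'$. If $y$ is the position of a vertex, then~\eqref{eq:plane} and~\eqref{eq:sum} give
\[
\bar\xi_{u'}\le\frac{C\mu_{u'}}{N^2}\sum_{\substack{u<u'\\ \varphi(u)\ne y}}\mu_u\sum_{\substack{\Pi\ni y,\varphi(u)\\ \sigma(\Pi)\le\tau_u}}\sigma(\Pi)^3\big(\sigma(\Pi)+N^{20\gamma}\big)\le C\mu_{u'}L(y)\le C\mu_{u'}.
\]
By Lemma~\ref{le:joint}(b), the vertices $u$ in a plane $\Pi$ with $\tau_u\ge\sigma(\Pi)$ have total mass at most $CN^{2\gamma}/\sigma(\Pi)$. Summing over the planes through $y$ and $\varphi(u')$, and using~\eqref{eq:sum} and~\eqref{eq:small}, we get
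\[
\xi_{u'}\le CN^{2\gamma}\mu_{u'}\kappa(y,\varphi(u'))\ln N\le N^{-\gamma}.
\]
As before, (F1) applied to $\min\{\xi_{u'},N^{-\gamma}\}$ for every grid point $y$ completes the proof.
\end{proof}

{\bf Proof of Lemma~\ref{le:main}.} With positive probability, the conclusions of Lemmas~\ref{le:joint}, \ref{le:test} and~\ref{le:load} all hold. Suppose that they do and that the construction aborts at step $v$. Write $Y=Y_v$, and call $W(x)=W_v(Y,x)$ the weight of $x$. Let $X$ be the set of $x\in\Omega_0$ such that $(y,x)$ is admissible for all $y\in Y$.

For each $y\in Y$, the edges of Phase~1 block at most $r^2M^2=o(N)$ segments with tail $y$. By~\eqref{eq:sum},
\begin{equation}\label{eq:rich}
\sum_{u:\,\varphi(u)\ne y}\ \sum_{\substack{\Pi\ni y,\varphi(u)\\ 1/\mu_u<\sigma(\Pi)\le K\sqrt N}}\sigma(\Pi)\le CNL(y)\le C\varepsilon N.
\end{equation}
Together with Lemma~\ref{le:planes}(b), this gives $|X|\ge0.95N$. By Lemma~\ref{le:test}(b), the set $X$ has weight at least $0.9N$.

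By Lemma~\ref{le:planes}(a), at most $CN^{1+1/60}\mu_r^{1/3}\le CN^{1-1/60}$ points violate~\eqref{eq:far}. Their weight is $o(N)$. Any other point $x\in X$ of positive weight is available, unless $(y,x)$ is frozen for some $y\in Y$. Fix $y\in Y$. We show that
\begin{equation}\label{eq:goal}
\text{the points $x\in X$ with $(y,x)$ frozen have weight at most }C\sqrt\varepsilon N.
\end{equation}
For small $\varepsilon$, the available points then have weight at least $N/2$, a contradiction.

Let $x\in X$ and $s=(y,x)$. A \emph{threat} to $x$ is a triple $(u,v',x')$ with $r<v'<v$ and $u\in B(v')$ such that:
\begin{itemize}
\item all segments from $Y_{v'}$ to $x'$ are admissible;
\item $(\varphi(u),x')$ blocks $s$, and either $\varphi(u)=y$ or $\varphi(u)\notin\bar s$.
\end{itemize}
Its \emph{probability} is $p_{v'}(x')\le2W_{v'}(Y_{v'},x')/N$. The risk $\Lambda(s)$ is at most the total probability of the threats to $x$. Similarly, $\Lambda(s,F)$ is at most the total probability of those whose segment $(\varphi(u),x')$ is incident to $F$.

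The threat is \emph{aligned} if $\varphi(z),x,x'$ are collinear for some $z\in B(v)\cap B(v')$. If it is not aligned, then $\varphi(u)\notin\bar s$. Its line then meets $\bar s$ in a single \emph{point}, and the two lines span a \emph{plane} $\Pi$. Such a threat is \emph{rich} if $\sigma(\Pi)>1/\mu_u$. Otherwise it is \emph{ordinary}, and $\sigma(\Pi)\le\tau_u$.

Since $\ln m(y)\ge1$, if $s$ is frozen then one of the following holds.
\begin{itemize}
\item[(i)] The aligned threats to $x$ have total probability at least $\eta/2$.
\item[(ii)] There is a rich threat to $x$.
\item[(iii)] The ordinary threats to $x$ have total probability at least $\frac\eta2\ln m(y)$.
\item[(iv)] The ordinary threats to $x$ with some fixed point, or with some fixed plane, have total probability at least $1/2$.
\end{itemize}
We bound the weight of the points $x$ in each case.

\emph{Aligned threats.} Fix $v'$ with $B(v)\cap B(v')\ne\emptyset$. Use the test with sets $Y,Y_{v'}$ and steps $v,v'$, where $f$ indicates the pairs $(x,x')$ that occur in aligned threats. Each of $x,x'$ leaves at most $C$ choices for the other, so $\sum f\le CN$ and $\theta\le CM^2$. Also $R\le\sum_{z\in B(v)\cap B(v')}\mu_z^{-1/2}$. Summing Lemma~\ref{le:test}(a) over $v'$, we obtain
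\[
\sum_{x\in X}W(x)\sum_{\text{aligned}}p_{v'}(x')\le C\sum_{z\in B(v)}\mu_zN\cdot\mu_z^{-1/2}\le C\sqrt\varepsilon N.
\]
So the points satisfying (i) have weight at most $C\sqrt\varepsilon N$.

\emph{Rich threats.} As $s$ is admissible, a rich threat has $u>r$. Its plane therefore has size greater than $N^{1/10}>N^{20\gamma}$. By~\eqref{eq:plane} and~\eqref{eq:rich}, the points satisfying (ii) have weight at most $C\varepsilon N$.

\emph{Ordinary threats: the first moment.} For $\varphi(u)\neq y$, write $\kappa_u=\kappa(y,\varphi(u))$, and let $l_u$ be the line through $y$ and $\varphi(u)$. Let $\mathcal P_u$ be the set of pairs $(x,x')$ of grid points off $l_u$ that lie with $l_u$ in a plane of size at most $\tau_u$. For every plane $\Pi_0$,
\begin{equation}\label{eq:theta}
\big|\{(x,x')\in\mathcal P_u:\ x\in\Pi_0,\text{ and the plane of the pair is not }\Pi_0\}\big|\le C\kappa_uN^{29/30}.
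\end{equation}
Indeed, the planes of size at most $N^{1/6}$ give at most $M^2N^{1/6}$ pairs. Every other plane $\Pi\neq\Pi_0$ gives at most $2\sigma(\Pi)^{9/5}$ pairs, and~\eqref{eq:sum} applies. The same bound holds with $x'\in\Pi_0$ in place of $x\in\Pi_0$.

The plane of an ordinary threat has size at most $m(y)^6$. This is clear if $m(y)=N^{1/10}$. Otherwise $y=\varphi(z)$ with $z\le r$ and $m(y)=1/\mu_z$, and the admissibility of $(\varphi(u),x')$ bounds the size by $m(y)$.

Fix $u$ and $v'$. Let $f$ indicate the pairs $(x,x')$ for which $(u,v',x')$ is an ordinary threat to $x$, and mark the plane of the threat. Here $R=1$, $\sum f\le C\kappa_uN\ln m(y)$ by~\eqref{eq:sum}, and $N^{4\gamma}\theta\le\kappa_uN$ by~\eqref{eq:theta}. There are at most $\mu_uN$ choices of $v'$ for each $u$, so Lemma~\ref{le:test}(a) gives
\[
\sum_{x\in X}W(x)\sum_{\text{ordinary}}p_{v'}(x')\le CNL(y)\ln m(y).
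\]
So the points satisfying (iii) have weight at most $C\varepsilon N$.

\emph{Ordinary threats: the second moment.} Consider ordered pairs $(u,v',x')$, $(u',v'',x'')$ of ordinary threats to $x$, possibly equal, with $u\le u'$ and with the same point or the same plane. If (iv) holds, the products of their probabilities sum to at least $1/8$.

For each $u,v',u',v''$, use two tests with sets $Y,Y_{v'},Y_{v''}$ and steps $v,v',v''$. In the \emph{point test}, $f$ indicates the triples $(x,x',x'')$ that give such a pair with the same point. In the \emph{plane test}, it indicates those with the same plane. In both tests we mark the planes of the two threats. By Lemma~\ref{le:test}(a), the points satisfying (iv) have weight at most
\begin{equation}\label{eq:second}
\frac C{N^2}\sum_{\text{tests}}\Big(\sum fR+N^{4\gamma}\theta\Big).
\end{equation}
By Lemma~\ref{le:joint}(a), we have
\begin{equation}\label{eq:line}
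\sum_{u'\ge u,\ \varphi(u')\in l_u}\mu_{u'}\le C\mu_u+N^{-1/2}\le C/\tau_u.
\end{equation}

We first bound the terms of~\eqref{eq:second} that involve $\theta$. Each pair $u,u'$ occurs with at most $\mu_u\mu_{u'}N^2$ pairs $v',v''$.
\begin{itemize}
\item In a point test, $x$ and either of $x',x''$ leave at most $K$ choices for the other. So $\theta\le C(\kappa_u+\kappa_{u'})N^{29/30}$ by~\eqref{eq:theta}. Since $L(y)\le C$, these tests contribute $o(N)$.
\item In a plane test with $\varphi(u')\in l_u$, we have $\theta\le C\tau_u\kappa_uN^{29/30}$ by~\eqref{eq:theta}. By~\eqref{eq:line}, these tests contribute $o(N)$.
\item In any other plane test with $f\ne0$, all triples lie in the plane $\Pi$ spanned by $y,\varphi(u),\varphi(u')$, and $\sigma(\Pi)\le\tau_u$. So $N^{4\gamma}\theta\le2N^{4\gamma}\sigma(\Pi)^{14/5}\le2\sigma(\Pi)^3+2N^{60\gamma}$. These tests contribute at most $CNL'(y)+o(N)$.
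\end{itemize}

For the terms $\sum fR$, fix $x$ and the first threat $(u,v',x')$. Let $o$ be its point and $\Pi$ its plane, and write $T=T(o)$ and $\sigma=\sigma(\Pi)$. By Lemma~\ref{le:points}, we have $1/C\le T\le6\sigma\le6\tau_u$. Let $\alpha$ be the total mass of the vertices $u'\ge u$ on good lines through $o$, and let $\beta$ be that of the vertices $u'\ge u$ in $\Pi$. There are at most $K\alpha N$ second threats with point $o$, and at most $\sigma\beta N$ with plane $\Pi$.

Neither threat is aligned, so $R>1$ only if $\varphi(z),x',x''$ are collinear for some $z\in B(v')\cap B(v'')$. A given $z\in B(v')$ leaves at most $K$ choices for $x''$ and at most $\min\{D\mu_z,\alpha+\beta\}N$ choices for $(u',v'')$. It accounts for a factor $m(\varphi(z))^\gamma\le\mu_z^{-1/2}$. Hence the sum of $R$ over all second threats is at most
\begin{equation}\label{eq:inner}
CN\big(\alpha+\sigma\beta+\sqrt{\alpha+\beta}\big).
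\end{equation}

To bound $\alpha$, split its vertices into the classes of Lemma~\ref{le:points}(c) and pick one vertex from each non-empty class. The picked vertex has mass at most $\mu_u$. Its load $L$ is at most $C$, so the rest of its class has mass at most $CT^{-3/2}$. Thus
\[
\alpha\le C(T\mu_u+T^{-1/2})\le C(\sigma/\tau_u+T^{-1/2}).
\]
By~\eqref{eq:line}, $\beta\le C/\tau_u+\beta_{u,\Pi}$, where $\beta_{u,\Pi}$ is the mass of the vertices $u'>u$ in $\Pi\setminus l_u$. Moreover, $\sqrt\beta\le\sigma\beta+1/\sigma$ and $1/\sigma\le CT^{-1/4}$. So~\eqref{eq:inner} is at most
\[
CN\big(T^{-1/4}+(\sigma/\tau_u)^{1/2}+\sigma\beta_{u,\Pi}\big).
\]

Now let $x'$ range over its at most $\sigma$ values in $\Pi$. Each point $o\in\bar s$ arises from at most $K$ of them. By Lemma~\ref{le:points}(a), the $i$-th smallest of the resulting heights is at least $\sqrt i/C$. Therefore $\sum_{x'}T^{-1/4}\le C\sigma^{7/8}$. Summing over $x\in\Pi$, over $\Pi$, and over $u$ and $v'$, we find that the terms $\sum fR$ contribute to~\eqref{eq:second} at most
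\[
C\sum_{u:\,\varphi(u)\ne y}\mu_u\sum_{\substack{\Pi\supset l_u\\ \sigma(\Pi)\le\tau_u}}\Big(\sigma(\Pi)^{15/8}+\tau_u^{-1/2}\sigma(\Pi)^{5/2}+\beta_{u,\Pi}\,\sigma(\Pi)^3\Big).
\]
By~\eqref{eq:sum}, this is at most $CN(L(y)+L'(y))$. So the points satisfying (iv) have weight at most $C\varepsilon N$.

The four cases together give~\eqref{eq:goal}. This proves Lemma~\ref{le:main} and Theorem~\ref{th:main}.\hspace*{\fill}$\Box$

\begin{thebibliography}{99}
\bibitem{F73} Freedman, D.A.: Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. Ann. Probab. 1 (1973)
\end{thebibliography}

\end{document}
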